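# The Scaling Assumption for Polarization Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling exponent of a polarization kernel on the erasure channel is usually computed under a hypothesis known as the scaling assumption. We show that this hypothesis is false for general kernels. It can fail for almost every erasure probability, even for binary kernels whose exponent is arbitrarily close to the optimal value 2. We also prove that, for every polarizing kernel, the assumption holds after averaging over the erasure probability, and the scaling exponent exists and is constant almost everywhere.

## 1. Introduction

Polar codes were invented by Arıkan [1] to achieve the capacity of symmetric channels at low complexity. Korada, Şaşoğlu and Urbanke [16] extended the construction from Arıkan's $2\times2$ matrix to larger ones. On erasure channels it is a random iteration of polynomials.

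To describe it, let $K$ be a *kernel*, that is, an invertible $\ell\times\ell$ matrix over a finite field. Encode a uniformly random vector $u$ as $uK$, and erase each coordinate independently with probability $z\in(0,1)$. Let $f_i(z)$ be the probability that $u_i$ is not determined by $u_1,\dots,u_{i-1}$ and the surviving coordinates. We call $K$ *polarizing* if some $f_i$ is not the identity. For binary kernels this is the usual condition of [16].

The transform $K^{\otimes n}$ has $N=\ell^n$ synthetic channels. The erasure probability of a uniformly chosen one is distributed as $Z_n$, where
$$Z_0=z,\qquad Z_{n+1}=f_{I_n}(Z_n),$$
and the $I_n$ are independent and uniform on $\{1,\dots,\ell\}$. Put
$$p_n(z,a,b)=P_z(a\le Z_n\le b).$$

Fix $P_e\in(0,1)$. As in [11], call a set $A$ of synthetic channels admissible if their erasure probabilities sum to at most $P_e$. The gap to capacity is
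$$\operatorname{gap}_n(z)=1-z-\max\{|A|/N: A\text{ admissible}\}.$$
The *lower* and *upper scaling exponents* at $z$ are the lower and upper limits of $\log N/\log(1/\operatorname{gap}_n(z))$. When they agree, their common value is the *scaling exponent* at $z$.

**Definition 1.1.** The *scaling assumption holds at $z$* if there is $\mu\in(0,\infty)$ such that $\ell^{n/\mu}p_n(z,a,b)$ has a limit in $(0,\infty)$ whenever $0<a<b<1$. It *holds for $K$* if it holds at every $z$ with the same $\mu$.

The assumption was proposed for Arıkan's kernel by Korada, Montanari, Telatar and Urbanke [15]; see also [11, Assumption 1]. It leads to the numerical value $\mu\approx3.627$. Starting with Fazeli and Vardy [7], the same method has been used to attach one exponent to each larger kernel and to search for good kernels [3, 24]. The assumption is stated for general kernels, in the form above, in [3, Section V].

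The rigorous results are inequalities. For Arıkan's kernel the exponents lie between $3.579$ and $3.639$ [11, 18], and for suitable large kernels they are close to $2$ [6, 21]. These results do not say whether the assumption holds for a general kernel, or whether such a kernel has a scaling exponent at all.

We first state what is true for all kernels.

**Theorem 1.2.** *For every polarizing kernel $K$ there are numbers $0<\mu(K)\le\bar\mu(K)<\infty$ with the following properties.*

*(i) There are a Radon measure $\nu$ of full support on $(0,1)$, a positive continuous function $h$, and $\theta<1$ such that*
$$\ell^{n/\bar\mu(K)}\int_0^1\psi(z)\,p_n(z,a,b)\,dz=\nu(\psi)\int_a^b h(z)\,dz+O(\theta^n)$$
*for all $0<a<b<1$ and every Lipschitz function $\psi$ with compact support in $(0,1)$.*

*(ii) For Lebesgue almost every $z$, the scaling exponent exists and equals $\mu(K)$.*

*(iii) If $\mu(K)<\bar\mu(K)$, then the scaling assumption fails at almost every $z$.*

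Our main result disproves the scaling assumption for general kernels. It also shows that neither the averaging in (i) nor the exceptional set in (ii) can be removed.

**Theorem 1.3 (Main Theorem).** *Let $H$ be any polarizing kernel and let $\varepsilon>0$. There is a polarizing kernel $K$ over the same field, with $|\bar\mu(K)-\bar\mu(H)|<\varepsilon$, such that*

*(i) $\mu(K)<\bar\mu(K)$, so the scaling assumption fails at almost every $z$;*

*(ii) the lower scaling exponent is at least $\bar\mu(H)+1-\varepsilon$ on a dense set of $z$;*

*(iii) the scaling exponent does not exist on a residual set of $z$.*

Taking for $H$ a kernel of Fazeli, Hassani, Mondelli and Vardy [6] gives nearly optimal counterexamples.

**Corollary 1.4.** *For every $\varepsilon>0$ there is a binary polarizing kernel whose scaling exponent is less than $2+\varepsilon$ for almost every $z$, whose lower scaling exponent is at least $3-\varepsilon$ on a dense set, and which violates the scaling assumption at almost every $z$.*

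Our counterexamples are large kernels, obtained by leaving one synthetic channel unprocessed, as in relaxed and pruned polar codes [5, 23]. Theorem 1.2 applies to Arıkan's kernel, but we do not decide the pointwise assumption for that kernel.

In the coordinate $\log(z/(1-z))$ the inverses of the $f_i$ are nonexpansive, by an inequality of Moore and Shannon [19]. It can happen that none of them is a strict contraction. For nonexpansive systems on compact sets, Jiang and Ye [13], extending Lau and Ye [17], obtain a Ruelle operator theorem when a weighted sum of local contraction ratios is smaller than the spectral radius. Related conditions appear in [2, 12]. We verify a condition of this kind on the whole line, and handle the lack of compactness with the weighted oscillation seminorm of Hairer and Mattingly [9].

Theorem 1.2(ii) is a counting problem for a system with overlaps. Feng and Sidorov [8] solved the analogous problem for expansions in Pisot bases, where matrix products are available. We use instead an approximate superadditivity in distribution. Our averaging over overlapping branches is related to an argument of Peres and Solomyak [20], and the second moment argument that follows it is due to Kesten and Hammersley [10]. The strict inequality in Theorem 1.3(i) comes from a fractional moment estimate, a standard tool for multiplicative cascades [14].

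Section 2 collects the basic estimates. In §3 we prove a Ruelle operator theorem, and in §4 we prove that the exponent exists almost everywhere. The counterexamples are constructed in §5, which ends with an explicit one.

## 2. Preliminaries

Fix a polarizing kernel. The constants $c,C>0$ may change from line to line.

Let $\mathcal C_i$ be the span of rows $i,\dots,\ell$ of $K$, and let $S$ be the set of erased coordinates. The symbol $u_i$ is undetermined exactly when some vector in $\mathcal C_i\setminus\mathcal C_{i+1}$ is supported in $S$. This is an increasing event, which fails for $S=\emptyset$ and holds when everything is erased. Counting dimensions shows that it occurs for exactly $|S|$ indices $i$. Hence
$$\sum_{i=1}^{\ell} f_i(z)=\ell z.\tag{2.1}$$
The polynomials $1-f_i(1-z)$ also come from nontrivial increasing events and satisfy (2.1). We may therefore treat the two ends of the interval symmetrically.

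Put $x=\log(z/(1-z))$. In this coordinate $f_i$ becomes an increasing diffeomorphism $F_i$ of $\mathbb R$, and $Z_n$ becomes a chain $X_n$. Let $G_i=F_i^{-1}$. For a word $w=(i_1\cdots i_n)$, let
$$F_w=F_{i_n}\circ\cdots\circ F_{i_1},\qquad G_w=F_w^{-1}.$$
The Markov operator $T$ and the *Ruelle operator* $L$ are
$$T\varphi=\frac1\ell\sum_i\varphi\circ F_i,\qquad L\varphi=\frac1\ell\sum_iG_i'\cdot\varphi\circ G_i.$$
They satisfy $\int(T\varphi)\psi\,dx=\int\varphi\,L\psi\,dx$.

**Lemma 2.1.** *We have $1\le F_i'\le\ell$, and $F_i'>1$ everywhere unless $F_i$ is the identity. There is $D\ge1$ such that, for every word $w$,*
$$|\log G_w'(x)-\log G_w'(y)|\le D\big(|x-y|-|G_wx-G_wy|\big).\tag{2.2}$$

**Proof.** The function $e^{F_i(x)}$ is a quotient of two polynomials in $e^x$ with nonnegative coefficients and degree at most $\ell$. So $F_i'$ is a rational function of $e^x$, and $F_i'\le\ell$. Also,
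$$F_i'=\frac{z(1-z)f_i'}{f_i(1-f_i)}.$$
The denominator is the variance of the indicator of an increasing event. The numerator is the sum, over the coordinates, of its expected conditional variances. The Efron–Stein inequality gives $F_i'\ge1$, with equality only for an affine indicator. Such an indicator depends on one coordinate, and then $f_i(z)=z$. This is the Moore–Shannon inequality.

If $F_i$ is not the identity, then $F_i'-1$ is a positive rational function of $e^x$, so its logarithmic derivative is bounded. Thus $|F_i''|\le D(F_i'-1)$, which gives $|(\log G_i')'|\le D(1-G_i')$. Integration proves (2.2) for one letter. For a longer word the right-hand sides telescope. ∎

As $z\to1$, we have $1-f_i(z)\sim c_i(1-z)^{d_i}$ with positive integers $c_i,d_i$. Therefore
$$F_i(x)=d_ix-\log c_i+o(1),\qquad F_i'(x)\to d_i\qquad(x\to+\infty).$$
Call the letter $i$ *slow* at $+\infty$ if $d_i=1$, and *fast* otherwise. By (2.1), $\sum_{\rm slow}c_i=\ell$. Since $F_i(x)-x$ is nondecreasing, a slow letter satisfies $F_i(x)\le x-\log c_i$ for every $x$.

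If all letters were slow, then $f_i(z)\le z$ for all $i$, and (2.1) would force every $f_i$ to be the identity. So there is a fast letter, and hence a slow letter with $c_i\ge2$. Fix one such slow letter and call it the *left letter*. It moves every point left by at least $\log2$. Symmetrically there is a *right letter*.

Let $\kappa_\pm$ be the proportion of slow letters at $\pm\infty$, and put
$$\kappa=\max(\kappa_+,\kappa_-)\in[1/\ell,1),\qquad R=\max_i|F_i(0)|\ge\log2,$$
$$J=[-R,R],\qquad U_n(x)=P_x(X_n\in J).$$
For every $i$, we have $F_i(x)\ge x-R$ when $x\ge0$, and $F_i(x)\le x+R$ when $x\le0$.

The *steering rule* applies the left letter at nonnegative points and the right letter at negative points. It brings $x$ into $J$ within $2|x|$ steps and keeps it there. Consequently,
$$U_n\le\ell\,U_{n+1},\qquad P_x(|X_n|\le A)\le\ell^kU_{n+k}(x)\quad(k\ge2A).\tag{2.3}$$

Write $W_\beta(x)=e^{\beta|x|}$.

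**Lemma 2.2.** *Let $s>\kappa$.*

*(i) For every sufficiently small $\beta>0$, the inequalities $LW_\beta\le sW_\beta$ and $TW_{-\beta}\le sW_{-\beta}$ hold outside a compact set.*

*(ii) There is $t>0$ such that $\ell^{-n}\sum_{|w|=n}F_w'(x)^{-t}\le s^n$ for all $x$ and $n$.*

*(iii) There is $\theta_0<1$ such that $E_z\sqrt{Z_n(1-Z_n)}\le\theta_0^n\sqrt{z(1-z)}$ for all $z$ and $n$.*

**Proof.** (i) At $+\infty$, both $LW_\beta/W_\beta$ and $TW_{-\beta}/W_{-\beta}$ tend to $\ell^{-1}\sum_{\rm slow}c_i^\beta\le\kappa\ell^\beta$. The other end is symmetric.

(ii) A letter that is fast at $+\infty$ satisfies $\inf_{x\ge0}F_i'(x)>1$, and likewise at $-\infty$. This proves the case $n=1$ for large $t$. The chain rule gives the general case.

(iii) For $n=1$, the ratio of the left side to $\sqrt{z(1-z)}$ is continuous, and it is less than $1$ by (2.1) and strict concavity. Its limit at $z=1$ is $\ell^{-1}\sum_{\rm slow}\sqrt{c_i}<1$, and similarly at $z=0$. Now iterate. ∎

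Since $Z_n$ is a martingale, (iii) implies that, for $w$ uniform among words of length $n$,
$$P(G_wy\le x)=P_x(X_n\ge y)\longrightarrow\frac{e^x}{1+e^x}.\tag{2.4}$$
In particular, every backward orbit $\{G_wy\}$ is dense in $\mathbb R$.

The next estimate will let us disregard the two ends of the line.

**Proposition 2.3.** *There are $\lambda_0>\kappa$ and $c>0$ such that $U_n(x)\ge c\lambda_0^n$ for all $x\in J$ and $n\ge0$. Consequently $U_{n+k}\ge c\lambda_0^kU_n$ on $\mathbb R$.*

**Proof.** We may assume $\kappa=\kappa_+$. Give a word $w$ the weight $(\kappa\ell)^{-|w|}$. Fix a letter $a$ that is fast at $+\infty$, and choose $B>(2\ell+1)R$ with $F_a(B-2\ell R)\ge B$.

Let $\mathcal A$ be the set of words consisting of fewer than $2\ell$ slow letters followed by $a$. Each of them maps $[B,\infty)$ into itself. The set $\mathcal A$ is prefix-free. Since there are $\kappa\ell$ slow letters, its total weight is $2\ell/(\kappa\ell)\ge2$.

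Starting from $y\ge B$, apply uniformly random slow letters. The point never moves right, cannot jump over $J$, and almost surely receives the left letter infinitely often. So the slow words that first bring $y$ into $J$ have total weight $1$. Uniformly for bounded $y$, those of bounded length already have weight at least $1/2$.

Choose a word $u$ that maps $J$ into $[B,\infty)$. Starting from $x\in J$, concatenate $u$, then $j$ words from $\mathcal A$, and then one of these returning words. For a fixed large $j$, we obtain a prefix-free family $\mathcal F_x$ of words ending in $J$, with total weight at least
$$(\kappa\ell)^{-|u|}2^{j-1}\ge2.$$
Their lengths lie in $[1,M]$, with $M$ independent of $x$.

Put $\lambda_0=2^{1/M}\kappa$. Then $\sum_{w\in\mathcal F_x}(\ell\lambda_0)^{-|w|}\ge1$. For $n\ge M$,
$$U_n(x)\ge\sum_{w\in\mathcal F_x}\ell^{-|w|}U_{n-|w|}(F_wx).$$
The numbers $a_n=\inf_J\lambda_0^{-n}U_n$ are positive by (2.3), and they satisfy $a_n\ge\min(a_{n-1},\dots,a_{n-M})$. This proves the first assertion. The second follows from the Markov property. ∎

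We now compare the gap to capacity with $U_n$. The upper bound uses the moment method of [6, 18].

**Proposition 2.4.** *For every $z$, the sequences $\operatorname{gap}_n(z)^{1/n}$ and $U_n(x)^{1/n}$ have the same lower limit and the same upper limit.*

**Proof.** Let $z_1,\dots,z_N$ be the synthetic erasure probabilities. For every set $A$,
$$1-z-\frac{|A|}N=\frac1N\Big(\sum_{i\notin A}(1-z_i)-\sum_{i\in A}z_i\Big).$$
The interval $J$ corresponds to some $[\delta,1-\delta]$, and an admissible set contains at most $1/\delta$ channels in this interval. So $\operatorname{gap}_n\ge\delta U_n-2/N$. Since $\ell\lambda_0>1$, we have $NU_n\to\infty$. Thus $\operatorname{gap}_n\ge\delta U_n/2$ for large $n$.

For the other direction take $A=\{i:z_i\le P_e/N\}$. For $0<\beta\le1$,
$$\operatorname{gap}_n\le(N/P_e)^\beta E_z\big(Z_n(1-Z_n)\big)^\beta\le(N/P_e)^\beta\,T^nW_{-\beta}(x).$$
Fix $s\in(\kappa,\lambda_0)$ and let $\beta$ be small. Lemma 2.2(i), (2.3) and Proposition 2.3 give, for some fixed $k$ and all large $n$,
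$$T^nW_{-\beta}(x)\le s^n+C\sum_{j<n}s^{n-j}U_{j+k}(x)\le C\,U_{n+k}(x).$$
Take $n$-th roots and then let $\beta\to0$. ∎

## 3. A Ruelle operator theorem

Fix $s_0\in(\kappa,\lambda_0)$. Choose $0<\beta\le1/2$ so that Lemma 2.2(i) holds with $s=s_0$ for both $\beta$ and $2\beta$. Put $W=W_{2\beta}$.

**Proposition 3.1.** *There are $\lambda\ge\lambda_0$ and a function $0<h\le W_\beta$ such that $Lh=\lambda h$ and $\log h$ is $D$-Lipschitz.*

**Proof.** Let $\lambda$ be the spectral radius of $L$ on continuous functions with the norm $\|\varphi\|=\sup|\varphi|/W_\beta$. Since
$$\int_JL^nW_\beta\ge\int_JU_n\ge c\lambda_0^n,$$
we have $\lambda\ge\lambda_0$.

By (2.2), $L$ preserves the cone of positive functions with $D$-Lipschitz logarithm. So, for $s>\lambda$, this cone contains $h_s=\sum_{n\ge0}s^{-n}L^nW_\beta$. Put $b_s=\|h_s\|$. Then $W_\beta\le h_s\le b_sW_\beta$, and
$$Lh_s=s(h_s-W_\beta)\le s(1-1/b_s)h_s.$$
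Hence $\lambda\le s(1-1/b_s)$, and $b_s\to\infty$ as $s\downarrow\lambda$.

Outside a compact set independent of $s$,
$$h_s=W_\beta+s^{-1}Lh_s\le(1+s_0b_s/\lambda)W_\beta.$$
For $s$ close to $\lambda$, the supremum defining $b_s$ is therefore attained in this compact set. It follows that $b_s\le Ch_s(0)$. By the Arzelà–Ascoli theorem, $h_s/b_s$ has a positive locally uniform limit $h$ along some sequence $s\downarrow\lambda$. This limit has the required properties. ∎

Define
$$L_2\varphi=\frac1\ell\sum_i(G_i')^2\,\varphi\circ G_i.$$
Here each weight of $L$ is multiplied by the local contraction ratio of its map. The second inequality below is our version of the average contraction condition in [13].

**Proposition 3.2.** *There is $\tau<1$ such that, for all $n$,*
$$L^nW\le(\tau\lambda)^nW+C\lambda^nh,\qquad L_2^nW\le C(\tau\lambda)^nW.$$

**Proof.** The first inequality follows by iterating $LW\le s_0W+Ch$.

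Let $E$ be a compact set outside which $LW\le s_0W$. By Lemma 2.1, $L_2h<\lambda h$ everywhere. So $L_2h\le(\lambda-2\delta)h$ on $E$ for some $\delta>0$. Choose $\eta>0$ with $\eta L_2W\le\delta h$ on $E$, and put $g=h+\eta W$. This function is comparable to $W$.

On $E$ we have $L_2g\le(\lambda-\delta)g$. Outside $E$ we have $L_2g\le\lambda g-\eta(\lambda-s_0)W$. Thus $L_2g\le\tau\lambda g$ everywhere for some $\tau\in[s_0/\lambda,1)$. ∎

**Theorem 3.3.** *There are a Radon measure $\nu$ of full support on $\mathbb R$ and $\theta<1$ such that, for every compactly supported Lipschitz function $\psi$,*
$$\lambda^{-n}L^n\psi=\nu(\psi)h+O(\theta^n)$$
*uniformly on compact sets.*

**Proof.** Put $\Pi\varphi=L(h\varphi)/(\lambda h)$. Then
$$\Pi^n\varphi=\sum_{|w|=n}\pi_w\cdot\varphi\circ G_w,\qquad \pi_w=\frac{G_w'\cdot h\circ G_w}{(\ell\lambda)^n\,h}.$$
The weights $\pi_w$ sum to $1$, and each $\log\pi_w$ is $2D$-Lipschitz. Let $V=W/h$, so that $V\ge W_\beta$. Proposition 3.2 gives
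$$\Pi^nV\le\tau^nV+C_0,\qquad\sum_{|w|=n}\pi_w\,G_w'\cdot V\circ G_w\le C\tau^nV.\tag{3.1}$$

The set $\{V\le8C_0\}$ lies in a compact interval $I$. Choose $\delta\in(0,1)$ with $\pi_w(y)\ge\delta\pi_w(x)$ for all $w$ and all $x,y\in I$. Put $\epsilon=\delta/(8C_0)$. For locally Lipschitz $\varphi$, define
$$[\varphi]_0=\sup_{x,y}\frac{|\varphi(x)-\varphi(y)|}{1+\epsilon V(x)+\epsilon V(y)},\qquad[\varphi]_1=\operatorname{ess\,sup}\frac{|\varphi'|}V.$$

Almost everywhere,
$$(\Pi^n\varphi)'=\sum_w\pi_w'\,\big(\varphi\circ G_w-\varphi(0)\big)+\sum_w\pi_w\,G_w'\cdot\varphi'\circ G_w.$$
Since $|\pi_w'|\le2D\pi_w$, (3.1) yields
$$[\Pi^n\varphi]_1\le C[\varphi]_0+C\tau^n[\varphi]_1.\tag{3.2}$$

Next suppose that $\tau^n\le1/4$, and write $v=V(x)+V(y)$. If $v\ge8C_0$, then
$$|\Pi^n\varphi(x)-\Pi^n\varphi(y)|\le(1+\epsilon v/2)[\varphi]_0\le\frac{1+\delta/2}{1+\delta}\,(1+\epsilon v)[\varphi]_0.$$
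If $v<8C_0$, then $x,y\in I$. From $\Pi^n\varphi(x)-\Pi^n\varphi(y)$ split off the term
$$\delta\sum_w\pi_w(x)\big(\varphi(G_wx)-\varphi(G_wy)\big).$$
Integrating the second inequality of (3.1) between $x$ and $y$ bounds this term by $C\tau^n[\varphi]_1$. What remains is the difference of the integrals of $\varphi$ against two positive measures of mass $1-\delta$. Their integrals of $V$ sum to at most $4C_0$. So this difference is at most
$$(1-\delta+4\epsilon C_0)[\varphi]_0=(1-\delta/2)[\varphi]_0.$$
Combining the two cases,
$$[\Pi^n\varphi]_0\le(1-\delta/4)[\varphi]_0+C\tau^n[\varphi]_1.\tag{3.3}$$

Choose $\eta$ small and then $n$ large. By (3.2) and (3.3), $\Pi^n$ strictly contracts the seminorm $[\,\cdot\,]_0+\eta[\,\cdot\,]_1$. The operator $\Pi$ is bounded for this seminorm. Hence, for $\varphi=\psi/h$, we have $[\Pi^n\varphi]_0=O(\theta^n)$ with some $\theta<1$ independent of $\psi$.

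Since $\Pi^{n+1}\varphi(0)$ is an average of the values $\Pi^n\varphi(G_i0)$, the sequence $\Pi^n\varphi(0)$ converges at the same rate. Call its limit $\nu(\psi)$. This proves the asymptotic formula.

The functional $\nu$ is positive, so it is a Radon measure. It is nonzero because $\Pi^nV(0)$ is bounded and $V\to\infty$. Finally, $\nu(L\psi)=\lambda\nu(\psi)$, so each $G_i$ maps the support of $\nu$ into itself. By (2.4), this support is $\mathbb R$. ∎

**Proof of Theorem 1.2(i).** For a compact interval $I$,
$$\int\psi(x)P_x(X_n\in I)\,dx=\int_IL^n\psi\,dx=\lambda^n\Big(\nu(\psi)\int_Ih\,dx+O(\theta^n)\Big).\tag{3.4}$$
Lemma 2.2(iii) implies $\lambda\le\theta_0<1$. Define
$$\bar\mu(K)=\frac{\log\ell}{\log(1/\lambda)},$$
and return to the coordinate $z$, absorbing the Jacobians into $\nu$ and $h$. ∎

## 4. Existence of the scaling exponent

We first group words by their expansion rather than by their length. Fix $s>\kappa$, and give a word $w$ the weight $(\ell s)^{-|w|}$. For real $j\ge0$, let $S_j(x)$ be the total weight of all words satisfying
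$$F_w(x)\in J,\qquad j\le\log F_w'(x)<j+\log\ell.$$
Constants in this section may depend on $s$.

**Lemma 4.1.** *Each $S_j(x)$ is finite, and there is $C_1\ge1$ with the following properties.*

*(i) For $j\ge1$, we have $S_j(x)\le e^{C_1j}$. If also $S_j(x)\ge e^{-C_1j}$, then the words of some one length contribute at least $S_j(x)/(Cj)$.*

*(ii) Let $k\ge1$ and $\Delta\ge C_1k$. Suppose that every word in a set $\mathcal W$ satisfies $|F_w(x)|\le k$ and $|\log F_w'(x)-j|\le k$. Then $S_{j+\Delta}(x)$ is at least $e^{-C_1\Delta}$ times the weight of $\mathcal W$.*

**Proof.** (i) Apply Lemma 2.2(ii) with some $s'\in(\kappa,s)$. The words of length $n$ contribute at most $(s'/s)^n(\ell e^j)^t$ to $S_j(x)$. This gives finiteness and the upper bound. It also shows that lengths exceeding $Cj$ contribute less than $e^{-C_1j}/2$, if $C$ is large.

(ii) Extend each word by the steering rule until its log-derivative first reaches $j+\Delta$. This takes at least $(\Delta-k)/\log\ell\ge2k$ steps, so the extended word ends in $J$. The two steering letters have log-derivatives bounded away from zero on $J$. So the extension takes at most $C'\Delta$ steps, where $C'$ does not depend on $C_1$. Each extended word comes from at most $C'\Delta+1$ words of $\mathcal W$. The assertion follows when $C_1$ is large. ∎

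Applying (ii) to the empty word gives
$$S_j(x)\ge e^{-C_1j}\qquad(j\ge C_1,\ |x|\le j/C_1).\tag{4.1}$$
For $j\ge1$, define
$$B_j(x)=\min\{C_1j-\log S_j(x),\ 2C_1j\}\in[0,2C_1j].$$
By (4.1), the truncation has no effect for fixed $x$ and large $j$.

Let $\mathsf P$ be the law of $x$ when $z$ is uniform on $(0,1)$, and let $\mathsf E$ denote its expectation. We shall use an auxiliary chain, which at the point $z$ chooses the letter $i$ with probability $f_i'(z)/\ell$. These probabilities sum to $1$ by (2.1).

**Lemma 4.2.** *Start the auxiliary chain from a density $\varphi$ of bounded variation with compact support in $(0,1)$. After $k$ steps its density is within $\theta_0^k\operatorname{var}(\varphi)$ of $1$ in $L^1(0,1)$.*

**Proof.** One step sends a density $\varphi$ to $\ell^{-1}\sum_i\varphi\circ f_i^{-1}$. So $k$ steps send $1_{(0,t]}$ to the function $y\mapsto P_t(Z_k\ge y)$. Since $E_tZ_k=t$,
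$$\int_0^1|P_t(Z_k\ge y)-t|\,dy\le E_t\int_0^1|1_{\{y\le Z_k\}}-Z_k|\,dy=2E_t\big[Z_k(1-Z_k)\big]\le\theta_0^k.$$
Now use $\varphi=-\int1_{(0,t]}\,d\varphi(t)$. ∎

**Proposition 4.3.** *There is $C_2$ with the following property. Let $j_1$ be large, $j_1/3\le j_2\le3j_1$, and $C_2\sqrt{j_1}\le\Delta\le j_1$. Put $j=j_1+j_2+\Delta$. If $\xi_1,\xi_2$ are independent and have the $\mathsf P$-laws of $B_{j_1},B_{j_2}$, then*
$$\mathsf E B_j^{\,q}\le E(\xi_1+\xi_2)^q+C\Delta j^{q-1}\qquad(q=1,2).$$

**Proof.** Partition $\mathbb R$ into intervals $Q$ of length $e^{-j_1-D}/\ell$. Discard those not contained in $[-j_1/C_1,j_1/C_1]$. Their total $\mathsf P$-measure is exponentially small in $j$.

In each remaining $Q$, choose $x_Q$ with
$$b_Q:=B_{j_1}(x_Q)\le\inf_QB_{j_1}+1.$$
By (4.1) and Lemma 4.1(i), there is a set $\mathcal W_Q$ of words of a common length, all counted by $S_{j_1}(x_Q)$, with weight at least $e^{C_1j_1-b_Q}/(Cj)$.

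Let $w\in\mathcal W_Q$. Applying (2.2) within distance $1$ of $F_w(x_Q)$ shows that
$$F_w(Q)\subset[-R-1,R+1],\qquad |F_w(Q)|\ge c,\qquad\log F_w'=j_1+O(1)\ \text{ on }Q.$$
The image of $\mathsf P(\,\cdot\mid Q)$ under $F_w$ has a density whose logarithm is $(D+1)$-Lipschitz on $F_w(Q)$. In the coordinate $z$, this density therefore has uniformly bounded variation.

Choose $x$ according to $\mathsf P(\,\cdot\mid Q)$, and independently choose $w$ uniformly in $\mathcal W_Q$. Run the auxiliary chain from $F_wx$ for $k=\lceil\sqrt{j_1}\rceil$ steps. Let $v$ be the resulting word and put $y=F_vF_wx$. By Lemma 4.2, the law of $y$ is within $C\theta_0^k$ of $\mathsf P$ in total variation. Put $g(x)=E[B_{j_2}(y)\mid x]$. We claim that
$$B_j(x)\le b_Q+g(x)+C\Delta\qquad(x\in Q).\tag{4.2}$$

Suppose first that $g(x)+1<2C_1j_2$. By Markov's inequality,
$$P\big(B_{j_2}(y)\le g(x)+1\mid x\big)\ge\frac1{g(x)+1}\ge\frac1{Cj}.$$
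So at least a proportion $1/(Cj)$ of the words $w\in\mathcal W_Q$ admit a word $v(w)$ of length $k$ with
$$S_{j_2}(F_{v(w)}F_wx)\ge e^{C_1j_2-g(x)-1}.$$
Form all words $w\,v(w)\,u$, where $u$ is counted by this last sum. They are distinct, they end in $J$, and their log-derivatives at $x$ equal $j_1+j_2+O(k)$. Their total weight is at least
$$\exp\big(C_1(j_1+j_2)-b_Q-g(x)-Ck\big).$$
If $C_2$ is large, Lemma 4.1(ii) now gives (4.2).

If instead $g(x)+1\ge2C_1j_2$, apply Lemma 4.1(ii) directly to $\mathcal W_Q$, with increment $j_2+\Delta$. It gives
$$B_j(x)\le b_Q+2C_1(j_2+\Delta)+\log(Cj),$$
and (4.2) follows again.

Raise (4.2) to the power $q$, apply Jensen's inequality to $g$, and replace the law of $y$ by $\mathsf P$. Then average over $Q$, using $b_Q\le B_{j_1}+1$ on $Q$. The replacement and the discarded intervals contribute $O(1)$. ∎

**Proposition 4.4.** *For almost every $x$, $j^{-1}\log S_j(x)$ converges as $j\to\infty$ to a finite limit independent of $x$.*

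**Proof.** For large integers $u$, put
$$j(u)=u-u^{3/4},\qquad a_u=\mathsf EB_{j(u)},\qquad Y_u=B_{j(u)}/u.$$
If $u/2\le v\le2u$, then $j(u+v)-j(u)-j(v)$ is positive and comparable to $u^{3/4}$. Proposition 4.3 with $q=1$ gives
$$a_{u+v}\le a_u+a_v+C(u+v)^{3/4}.$$
After setting the first few terms equal to zero and enlarging $C$, this holds for all such $u,v$.

A theorem of de Bruijn and Erdős [4, Theorem 23] states that $a_u/u$ converges in $[-\infty,\infty)$ if $a_{u+v}\le a_u+a_v+\phi(u+v)$ for $u/2\le v\le2u$, where $\phi$ is positive and increasing and $\int_1^\infty\phi(t)t^{-2}dt<\infty$. Hence $\mathsf EY_u$ converges to some $a\in[0,2C_1]$.

With $q=2$ and $v=u$, Proposition 4.3 gives
$$\mathsf EY_{2u}^2\le\mathsf EY_u^2-\tfrac12\operatorname{Var}Y_u+Cu^{-1/4}.$$
Summing along $u=2^im$ shows that $\sum_i\operatorname{Var}Y_{2^im}<\infty$ for each large integer $m$. So, almost everywhere and for all these $m$, we have $Y_{2^im}\to a$. Equivalently, $j^{-1}\log S_j(x)\to C_1-a$ along $j=j(2^im)$.

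Lemma 4.1(ii) gives $S_{j+\Delta}\ge e^{-C_1\Delta}S_j$ whenever $\Delta\ge C$. Fix a large $m_0$. Every large $j$ has numbers $j(2^im)$, with $m_0\le m<2m_0$, on both sides of it at distances between $C$ and $3j/m_0$. Hence the lower and upper limits of $j^{-1}\log S_j(x)$ are within $C/m_0$ of $C_1-a$. Let $m_0\to\infty$. ∎

**Theorem 4.5.** *There is $\rho\in[\lambda_0,\lambda]$ such that $U_n(x)^{1/n}\to\rho$ for almost every $x$.*

**Proof.** Write $s=e^\sigma$, and display this dependence as $S_j(x,\sigma)$. Fix $x$ outside the null sets of Proposition 4.4 for all rational $\sigma>\log\kappa$. The functions $j^{-1}\log S_j(x,\sigma)$ are convex in $\sigma$. So they converge for all $\sigma>\log\kappa$ to a finite convex function $\Gamma(\sigma)$ independent of $x$.

Every word counted by $S_j$ has length at least $j/\log\ell$. Hence $\Gamma$ decreases strictly to $-\infty$. Put
$$\sigma_*=\inf\{\sigma>\log\kappa:\Gamma(\sigma)<0\}.$$
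For $\sigma>\sigma_*$,
$$\sum_ne^{-\sigma n}U_n(x)=\sum_{i\ge0}S_{i\log\ell}(x,\sigma)<\infty.$$
Thus $\limsup n^{-1}\log U_n(x)\le\sigma_*$. By Proposition 2.3, $\sigma_*\ge\log\lambda_0>\log\kappa$.

Now choose $\sigma\in(\log\kappa,\sigma_*)$ at which $\Gamma$ is differentiable. Then $\Gamma(\sigma)>0$ and $t:=-\Gamma'(\sigma)>0$. Fix $0<\epsilon<t$. The words longer than $(t+\epsilon)j$ contribute to $S_j(x,\sigma)$ at most
$$e^{-\eta(t+\epsilon)j}S_j(x,\sigma-\eta).$$
For small $\eta>0$ this is exponentially smaller than $S_j(x,\sigma)$. The same holds for words shorter than $(t-\epsilon)j$, by using $\sigma+\eta$.

Therefore, for every large $j$, some $n\in[(t-\epsilon)j,(t+\epsilon)j]$ satisfies $U_n(x)\ge e^{\sigma n}$. Given a large integer $n'$, take $j=n'/(t+\epsilon)$. By (2.3),
$$U_{n'}(x)\ge\ell^{-(n'-n)}e^{\sigma n}.$$
Letting $\epsilon\to0$ gives $\liminf n^{-1}\log U_n(x)\ge\sigma$. Now let $\sigma\uparrow\sigma_*$, and put $\rho=e^{\sigma_*}$.

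Finally, $\rho\le\lambda$ follows from (3.4) and the Borel–Cantelli lemma. ∎

By Proposition 2.4, this proves Theorem 1.2(ii), with
$$\mu(K)=\frac{\log\ell}{\log(1/\rho)}\le\bar\mu(K).$$

## 5. A necessary condition and some counterexamples

The following proposition implies Theorem 1.2(iii). Indeed, by Theorem 4.5, at almost every point the only rate with which the scaling assumption could hold is $\rho$.

**Proposition 5.1.** *If*
$$0<\liminf_n\rho^{-n}U_n(x)\le\limsup_n\rho^{-n}U_n(x)<\infty$$
*on a set of positive measure, then $\rho=\lambda$.*

**Proof.** There is a bounded set $A$ of positive measure on which $c_*\rho^n\le U_n\le C_*\rho^n$ for all $n\ge n_0$.

Put $I_w=G_w(J)$. By (2.2), $G_w'\ge c_1|I_w|$ on $J$, where $c_1=e^{-2DR}/(2R)$. Fix $k$, and put $\eta=\frac{c_1}2\int_JU_k>0$. Then
$$\int_{I_w}U_k\circ F_w\,dx\ge2\eta|I_w|.$$

By the Lebesgue density theorem, there are $\delta>0$ and $A'\subset A$, with $|A'|\ge|A|/2$, such that every interval $I$ of length less than $\delta$ that meets $A'$ satisfies $|I\setminus A|\le\eta|I|$. If $I_w$ is such an interval, then, since $U_k\le1$,
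$$\int_{A\cap I_w}U_k\circ F_w\,dx\ge\eta|I_w|.$$
Summing over these words gives
$$\int_AU_{n+k}\ge\eta\int_{A'}\ell^{-n}\sum_{|w|=n,\ |I_w|<\delta}1_{I_w}.$$

If $x\in I_w$ and $|I_w|\ge\delta$, then $F_w'(x)\le1/(c_1\delta)$. By Lemma 2.2(ii), such words contribute at most $C_\delta s^n$ to $U_n(x)$, where we may take $s\in(\kappa,\rho)$. Hence, for large $n$,
$$C_*\rho^{n+k}|A|\ge\tfrac12\eta|A|\,(c_*\rho^n-C_\delta s^n).$$
Letting $n\to\infty$ gives
$$\int_JU_k\le\frac{4C_*}{c_*c_1}\,\rho^k.$$
The constant does not depend on $k$. By (3.4), $\lambda\le\rho$. ∎

Our kernels are built by the following standard concatenation.

**Lemma 5.2.** *Let $B$ be a $p\times p$ kernel with polynomials $f_j$. For $1\le j\le p$, let $A_j$ be an $M\times M$ kernel with polynomials $g_{j,i}$. Then*
$$\operatorname{diag}(A_1,\dots,A_p)\,(B\otimes I_M)$$
*is a kernel whose polynomials are $g_{j,i}\circ f_j$, in lexicographic order of $(j,i)$.*

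**Proof.** Write the input as $(u^1,\dots,u^p)$ and put $v^j=u^jA_j$. For each position $t$, the vector $(v^1_t,\dots,v^p_t)$ is encoded by $B$ and sent through its own $p$ channels. Knowing $u^1,\dots,u^{j-1}$ is the same as knowing $v^1,\dots,v^{j-1}$, and the later blocks are independent and uniform. So the coordinates of $v^j$ are observed through independent erasure channels with erasure probability $f_j(z)$. Now apply the definition of $g_{j,i}$. ∎

In particular, the maps of $H^{\otimes n}$ are the maps $F_w$ of $H$ with $|w|=n$, and $\bar\mu(H^{\otimes n})=\bar\mu(H)$.

**Proof of Theorem 1.3.** Put $t=1/\bar\mu(H)$. Since $1/\ell<\lambda<1$ for every polarizing kernel, $0<t<1$.

*Step 1: a branch with a fixed point.* Choose a uniform word $w$ of length $n$ for $H$. By (2.4), the probability that $|G_w(0)|\le1$ has a positive limit. By Proposition 3.2, the mean of $G_w'(0)$ is $L^n1(0)\le C\lambda^n$. With probability at least $1-2\kappa^n$, the word contains a fast letter for each end.

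So, for large $n$, some word has a fast letter for each end and satisfies
$$|G_w(0)|\le1,\qquad G_w'(0)\le C\lambda^n.$$
By (2.2), $G=G_w$ maps $[-2,2]$ into itself. It has a fixed point $x_*$ there, and $G'(x_*)\le C\lambda^n$. The fast letters and Lemma 2.1 give $b:=\sup G'<1$.

Fix a large $n$, replace $H$ by $H^{\otimes n}$, and denote its size by $p$. Then $G$ is one of its inverse branches, and
$$\lambda(H)=p^{-t},\qquad G'(x_*)=p^{-\sigma},\qquad\sigma>0,\qquad\sigma\ge(1-\varepsilon)t.$$
Let $L$ and $W$ be as in §3 for this kernel. We claim that, for $k\ge1$,
$$L^kW\le Cp^{-tk}W,\qquad(G^k)'\cdot W\circ G^k\le Cp^{-\sigma k}W.\tag{5.1}$$
The first bound follows from Proposition 3.2. For the second, note that $|G^jx-x_*|\le b^j|x-x_*|$. Therefore
$$\log\big(p^{\sigma k}(G^k)'(x)\big)\le\sum_{j\ge0}\min\{\sigma\log p,\ Db^j|x-x_*|\}\le C|x-x_*|^{1/2}.$$
Also $W(G^kx)\le Ce^{2\beta b|x|}$. Since $b<1$, the claim follows.

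*Step 2: the kernel.* For $1-t<\alpha\le1$, put
$$r(\alpha)=\frac{\alpha+\sigma}{\alpha+t-1}.$$
This function is decreasing, and $r(1)=(1+\sigma)/t>1$. Fix $\alpha<1$ so close to $1$ that
$$\Big|\frac{r(\alpha)}{1+\sigma}-\frac1t\Big|<\varepsilon.$$
For large $k$, let $m=\lceil r(\alpha)k\rceil$. Apply Lemma 5.2 with $B=H^{\otimes k}$. Take $A_j$ to be the identity for one index whose inverse branch is $G^k$, and $A_j=H^{\otimes(m-k)}$ for all other indices.

The resulting kernel $K$ is polarizing and has size $p^m$. We merge the equal letters coming from the identity block into one letter. This letter has probability $p^{-k}$ and inverse branch $G^k$. The other letters each have probability $p^{-m}$, and correspond to distinct words of length $m$ for $H$.

*Step 3: the two rates.* Let $J$ and $U_n$ now refer to $K$. For $a\in\{\alpha,1\}$, let $\mathcal L_a$ be the Ruelle operator of $K$ with each of these letter probabilities raised to the power $a$. By (5.1) and the inequality $m\ge r(a)k$,
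$$\mathcal L_aW\le C\big(p^{-(a+\sigma)k}+p^{-(a+t-1)m}\big)W\le2Cp^{-(a+\sigma)k}W.$$
Here $C$ does not depend on $k$. Subadditivity of $y\mapsto y^a$ and a change of variables give
$$\int U_n^a\,W\,dx\le\int_J\mathcal L_a^nW\,dx\le\big(2Cp^{-(a+\sigma)k}\big)^n\int_JW\,dx.\tag{5.2}$$
Using the Borel–Cantelli lemma for $a=\alpha$, and (3.4) for $a=1$, we obtain
$$\rho(K)\le Cp^{-(1+\sigma/\alpha)k},\qquad\lambda(K)\le Cp^{-(1+\sigma)k}.$$

Let $I=[x_*-1,x_*+1]$. The interval $G^{kn}(I)\subset I$ has length at least $cp^{-\sigma kn}$, by (2.2). On this interval $P_x(X_n\in I)\ge p^{-kn}$. Hence (3.4) also gives
$$\lambda(K)\ge p^{-(1+\sigma)k}.\tag{5.3}$$

Since $\sigma/\alpha>\sigma$, we have $\rho(K)<\lambda(K)$ for large $k$. Together with Theorem 1.2(iii), this proves (i). Moreover, $\bar\mu(K)\to r(\alpha)/(1+\sigma)$ as $k\to\infty$. Thus $|\bar\mu(K)-\bar\mu(H)|<\varepsilon$ for large $k$.

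*Step 4: exceptional points.* We have $P_{x_*}(X_n=x_*)\ge p^{-kn}$. By (2.3),
$$\liminf_nU_n(x)^{1/n}\ge p^{-k}$$
at every point of the backward orbit of $x_*$ under the maps of $K$. This orbit is dense by (2.4). By Proposition 2.4, the lower scaling exponent on it is at least
$$\frac mk\ge r(1)=\frac{1+\sigma}t\ge\bar\mu(H)+1-\varepsilon.$$
This proves (ii).

Finally, let $T$ be the Markov operator of $K$, and choose a continuous, compactly supported $\varphi$ with $1_J\le\varphi\le1$. The functions $T^n\varphi$ are continuous. By (2.3), they have the same lower and upper exponential rates as $U_n$. The sets
$$\{x:\limsup_n(T^n\varphi(x))^{1/n}\ge p^{-k}\},\qquad\{x:\liminf_n(T^n\varphi(x))^{1/n}\le\rho(K)\}$$
are $G_\delta$ sets. The first contains the dense orbit above, and the second has full measure. So their intersection is residual. Since $\rho(K)<p^{-k}$ for large $k$, Proposition 2.4 gives (iii). ∎

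**Proof of Corollary 1.4.** It is proved in [6] that, for every $\delta>0$, there are a binary kernel $H$, of some size $\ell$, and $\beta>0$ such that
$$\frac1\ell\sum_i\big(f_i(z)(1-f_i(z))\big)^\beta\le\ell^{-1/(2+\delta)}\big(z(1-z)\big)^\beta\qquad(0<z<1).$$
This gives $\bar\mu(H)\le2+\delta$. On the other hand, at a fixed error probability below $1/2$, every sufficiently long code has gap at least $cN^{-1/2}$ on a given erasure channel [22]. Our exponents do not depend on $P_e$, by Proposition 2.4. So $\bar\mu(H)\ge\mu(H)\ge2$. Take $\delta=\varepsilon/2$, and apply Theorem 1.3 with $\varepsilon/2$. ∎

**Remark 5.3.** Upper bounds for scaling exponents are usually certified by a positive function $g$ satisfying $Tg\le\Lambda g$ [6, 18, 21]. For the kernel of Theorem 1.3, evaluation at $x_*$ forces $\Lambda\ge p^{-k}$. So no such function certifies an exponent below $\bar\mu(H)+1-\varepsilon$, although the exponent is less than $\bar\mu(H)+\varepsilon$ on almost every erasure channel.

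**Example 5.4.** Let $H=\begin{pmatrix}1&0\\1&1\end{pmatrix}$ be Arıkan's kernel, with polynomials $2z-z^2$ and $z^2$. Put $M=2^{64}$, $A=H^{\otimes64}$, and
$$K=\operatorname{diag}(A,A,I_M,A)\,(H^{\otimes2}\otimes I_M).$$
This is a binary kernel of size $2^{66}$. One quarter of its polynomials equal $2z^2-z^4$, which fixes $z_*=(\sqrt5-1)/2$. The corresponding inverse branch has derivative
$$\frac{(1+z)(2-z^2)}4\le\frac23$$
at the image of $z$. At the fixed point this derivative equals $(3+\sqrt5)/8$.

For the Ruelle operator of $H$,
$$L1=\frac{2+\sqrt z+\sqrt{1-z}}4\le b_0:=\frac{2+\sqrt2}4.$$
Hence, for $0<a\le1$,
$$\mathcal L_a1\le4^{-a}\Big(\frac23+3\,(2^{1-a}b_0)^{64}\Big).$$
We use (5.2) with $W$ replaced by $1$. For $a=9/10$ we have $2^{1-a}b_0<0.915$, so the bracket is less than $0.677$. Using also $a=1$ and the argument for (5.3), we obtain
$$\rho(K)\le\frac{0.677^{10/9}}4<0.1625,\qquad 0.1636<\frac{3+\sqrt5}{32}\le\lambda(K)<0.167.$$
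Consequently,
$$\mu(K)<25.2<\bar\mu(K)<25.6,$$
while the lower scaling exponent at $z_*$ is at least $66/2=33$. By Theorem 1.2(iii), the scaling assumption for this kernel fails at almost every $z$.
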